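\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\arccosh}{\operatorname{arccosh}}

\begin{document}

\title{Resummed weak multifractality and exact higher-loop exponents\\ of critical random matrix ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the multifractal spectrum of the critical power-law and ultrametric $\sigma$-models at weak coupling $t$ for moments $q$ of order $1/t$. In all three Wigner--Dyson classes, the two highest powers of $q$ at every order of perturbation theory are summed explicitly. The resulting singularity spectrum covers the whole interval $0<\alpha<2$ and has no termination point. At fixed $q$ we obtain the anomalous dimensions completely through three loops, and through four loops in the unitary class.
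\end{abstract}

\section{Introduction}

At an Anderson transition the averaged moments of a wave-function scale with the system size $L$ through an infinite set of exponents \cite{EM08}. In one dimension,
\begin{equation}\label{moments}
\sum_x\overline{|\psi(x)|^{2q}}\propto L^{-d_q(q-1)},\qquad d_q(q-1)=q-1+\Delta_q .
\end{equation}
The Legendre transform of $d_q(q-1)$ is the singularity spectrum $f(\alpha)$. Two standard models in which $\Delta_q$ can be studied analytically are the power-law banded random matrices (PLBRM) \cite{MFDQS} and the ultrametric ensemble \cite{FOR09}. Their weakly multifractal regime is described by a non-local $\sigma$-model with a small coupling $t$. For PLBRM of bandwidth $b$ one has $t\simeq1/2\pi b$ at the band centre, and $\Delta_q\simeq q(1-q)t/\beta$, where $\beta$ is the Dyson index \cite{MFDQS,ME00}.

The furthest expansion known to us is that of Rushkin, Ossipov and Fyodorov \cite{ROF}. With $z=q(1-q)$, they found
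\begin{equation}\label{old}
\Delta_q=z\,(t-\varkappa t^2)+O(t^3)\quad(\beta=1),\qquad
\Delta_q=\tfrac12zt+O(t^3)\quad(\beta=2),
\end{equation}
where $\varkappa=1$ for PLBRM and $\varkappa=\frac{13}{6}\log2$ for the ultrametric model. For $\beta=2$ they also isolated a non-parabolic term $y\,t^3z^2$ and estimated it numerically:
\begin{equation}\label{numerical}
y_{\rm plbrm}=0.407\pm0.004,\qquad y_{\rm ultra}=0.486\pm0.008 .
\end{equation}
The rest of the third order was left undetermined. A recent treatment of the same field theory for a singular kicked rotor stops at two loops \cite{CL26}.

No finite order can describe large moments. The parabolic spectrum reaches the bound $\alpha=0$, imposed by normalization, at $q\approx\pi\beta b$. Mirlin and Evers pointed this out and left open the form of the spectrum there \cite{ME00}.

Here we expand in $t$ at fixed $qt$, which gives the spectrum for all such moments. For PLBRM the leading term at large $b$ is
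\begin{equation}\label{headline}
f(\alpha)\simeq-\beta b\,(1-\alpha)\cot\frac{\pi\alpha}{2},\qquad 0<\alpha<2 .
\end{equation}
We also calculate the next term of the $\sigma$-model expansion, and do the same for the ultrametric model. Each of these terms sums infinitely many loops of the ordinary series. Together with one vacuum calculation they determine that series through $t^3$ for $\beta=1,4$ and through $t^4$ for $\beta=2$. In particular, the constants (\ref{numerical}) are exactly $\pi^2/24$ and $\frac{25}{24}\log^22$.

Saddle points of the local $\sigma$-model were used to study large wave-function amplitudes in \cite{MK95,FE95}. The organization of the expansion is borrowed from the large-charge method of \cite{BCMR}; see \cite{GHK} for long-range $O(N)$ models. As in \cite{ROF}, our derivations belong to $\sigma$-model perturbation theory and assume the scaling form (\ref{moments}). They are not mathematical theorems about the underlying matrices. Beyond the leading order, $t$ always means the $\sigma$-model coupling.

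\section{Saddle-point expansion in the non-local non-linear $\sigma$-model}\label{general}

We use $n\to0$ bosonic replicas, which are equivalent to supersymmetry in perturbation theory. The field $M=Q\Lambda$ is a positive Hermitian $2n\times2n$ matrix with real, complex or quaternion entries ($\beta=1,2,4$). It obeys $M^{-1}=\Lambda M\Lambda$, where $\Lambda={\rm diag}(\mathbf 1,-\mathbf 1)$. The action is
\begin{equation}\label{action}
S=\frac1g\Big[\sum_{x<y}w_{xy}D(M_x,M_y)+h\sum_xD(M_x,1)\Big],\qquad
D(M,M')=\tfrac12\tr(MM'^{-1}-1),
\end{equation}
where $\tr$ includes taking the real part. Let $U$ be the Laplacian with weights $w_{xy}$, normalized by $(U^{-1})_{xx}\simeq\ell\equiv\log L$. The coupling of \cite{ROF} is then recovered with
\[
g=2t/\beta .
\]
We also write $\gamma=2-\beta$.

In a basis where $\Lambda$ exchanges the two blocks, introduce horospherical coordinates:
\[
M=\begin{pmatrix}1&X\\0&1\end{pmatrix}\begin{pmatrix}P^{-1}&0\\0&P\end{pmatrix}\begin{pmatrix}1&0\\X^\dagger&1\end{pmatrix},
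\qquad P=N\,{\rm diag}(e^{u},e^{u^{(2)}},\dots,e^{u^{(n)}})\,N^\dagger .
\]
Here $X^\dagger=-X$ and $N$ is lower triangular with unit diagonal. Then
\begin{equation}\label{distance}
D(M_x,M_y)=\tfrac12\tr\big[P_xP_y^{-1}+P_yP_x^{-1}-2+(X_x-X_y)P_x(X_x-X_y)^\dagger P_y\big].
\end{equation}
The invariant measure is flat in $X$ and $N$, and depends on $u$ through $e^{(\beta n-1)u}du$. We use two known facts \cite{MFME,GMZ}. First, $e^{qu}$ is the scaling operator of the $q$-th moment: in an open system of size $L$, $\langle e^{qu_0}\rangle\propto L^{-\Delta_q}$. Second, since the law of $M_x$ is invariant under rotations that preserve $\Lambda$, one has the Weyl symmetry
\begin{equation}\label{weyl}
\langle e^{qu_x}\rangle=\langle e^{(1-\beta n-q)u_x}\rangle .
\end{equation}

Set $h=0$ and $M_x=1$ for $|x|>L$. At fixed $qg$ both $S$ and the source $qu_0$ are of order $1/g$, so the saddle-point expansion is controlled by $g$.

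\paragraph{The saddle.}
All coordinates other than $u$ add non-negative terms to (\ref{distance}), so they vanish at the saddle. It remains to maximize the strictly concave functional $qu_0-S_0/g$, where
\[
S_0=\sum_{x<y}w_{xy}(\cosh u_{xy}-1),\qquad u_{xy}=u_x-u_y .
\]
By symmetry $u$ depends only on $s=\log|x|$. Scale invariance of the weights gives
\begin{equation}\label{cylinder}
S_0=\int ds\int_0^\infty d\sigma\,J(\sigma)\big[\cosh\big(u(s)-u(s+\sigma)\big)-1\big],
\end{equation}
with $u=u_0$ for $s<0$ and $u=0$ for $s>\ell$. In the ultrametric case the integrals are sums. In both models $J\sim e^{-\sigma}$ at large $\sigma$. For $|a|<1$ define
\begin{equation}\label{Phi0}
\Phi_0(a)=\int_0^\infty d\sigma\,J(\sigma)(\cosh a\sigma-1).
\end{equation}
The profile $u=a(\ell-s)$ has $u_0=a\ell$ and $S_0=\ell\Phi_0+O(1)$. To see that it is optimal, bound the $\cosh$ in (\ref{cylinder}) from below by its tangent at $a\sigma$. The difference $u(s)-u(s+\sigma)$ is supported on an interval of length $\ell+\sigma$ and has integral $\sigma u_0$. Hence every profile satisfies
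\[
S_0\ge\ell(\Phi_0-a\Phi_0')+u_0\Phi_0'-O(1).
\]
Choosing $a$ from $\Phi_0'(a)=qg$ shows that the maximum is $\ell(qa-\Phi_0/g)+O(1)$. The maximizer differs from the linear profile only in boundary layers.

\paragraph{Fluctuations.}
To second order around the saddle, (\ref{distance}) is a sum of weighted Laplacians. Three of them depend on the background. We call them $\mathcal L_\eta$, $\eta=0,\frac12,1$:
\[
\begin{array}{c|c|c|c}
\eta&\text{fields}&\text{weights}&\text{number of real components}\\\hline
0&u&w_{xy}\cosh u_{xy}&1\\
1/2&X_{1j},\ N_{j1}\ \ (j>1)&w_{xy}(e^{u_x}+e^{u_y})/2&2\beta(n-1)\to-2\beta\\
1&X_{11}&w_{xy}e^{u_x+u_y}&\beta-1
\end{array}
\]
Put $\mathcal H_\eta=e^{-\eta u}\mathcal L_\eta e^{-\eta u}$. The factors extracted in this way cancel the measure $e^{-\sum u_x}$. The one-loop contribution to $-\log\langle e^{qu_0}\rangle$ is therefore
\begin{equation}\label{dets}
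\tfrac12\log\det\mathcal H_0+\tfrac{\beta-1}{2}\log\det\mathcal H_1-\beta\log\det\mathcal H_{1/2}+\tfrac\beta2\log\det U .
\end{equation}

The off-diagonal elements of $\mathcal H_\eta$ are $-w_{xy}\cosh[(1-\eta)u_{xy}]$. Away from the source, the saddle equation $\sum_yw_{xy}\sinh u_{xy}=0$ shows that the diagonal elements exceed those of $U$ by $\sum_yw_{xy}(\cosh u_{xy}-1)$ for $\eta=0,1$, and by half as much for $\eta=\frac12$. These shifts cancel in (\ref{dets}) to first order. What remains at the lattice scale is $O(x^{-2})$ per site, and does not contribute to the coefficient of $\ell$.

Thus $\mathcal H_\eta$ may be treated as translation invariant in $s$. Let $E(k)$ be any branch of the symbol of $U$ in this variable. The branch for functions of $s$ alone is $\int_0^\infty J(\sigma)(1-\cos k\sigma)\,d\sigma$. The symbols of $\mathcal H_\eta$ are
\begin{equation}\label{symbols}
\lambda_0=\re E(k+ia)+\Phi_0,\qquad
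\lambda_{1/2}=\re E(k+ia/2)+\tfrac12\Phi_0,\qquad
\lambda_1=E(k)+\Phi_0 .
\end{equation}

For $a>0$ there is also an exponentially small eigenvalue, with eigenvector close to $e^{\eta u}$, which the symbol misses. To include it, let a prime mean that the origin is pinned as well as the exterior. Then $\det\mathcal L_\eta=\mathcal G\det\mathcal L_\eta'$, where $\mathcal G=1/(\mathcal L_\eta^{-1})_{00}$ is the conductance between the origin and the exterior. Successive scales act as conductances $\sim e^{2\eta u(s)}$ in series. So $\mathcal G\sim\min(1,L^{2\eta a})$ up to powers of $\ell$, and
\[
\log\det\mathcal H_\eta=\log\det\mathcal H'_\eta+\log\mathcal G-2\eta u_0\simeq\log\det\mathcal H'_\eta-\eta(a+|a|)\ell .
\]
The leading behaviour of $\log\det\mathcal H_\eta'$ is $\ell$ times the integral of $\log\lambda_\eta$, by the Szeg\H{o}--Kac formula \cite{Kac}. Hence (\ref{dets}) equals $\ell\,[a/2+\Phi_1(a)]$, with the even function
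\begin{equation}\label{Phi1}
\Phi_1(a)=\frac{|a|}{2}+{\rm Sp}\Big[\frac12\log\frac{\lambda_0}{E}+\frac{\beta-1}{2}\log\frac{\lambda_1}{E}-\beta\log\frac{\lambda_{1/2}}{E}\Big].
\end{equation}
Here ${\rm Sp}$ is the sum over all modes per unit $\ell$. We arrive at
\begin{align}
\Delta_q&=-\max_{|a|<1}\Big[\big(q-\tfrac12\big)a-\frac{\Phi_0(a)}{g}-\Phi_1(a)\Big]+O(g),\label{main}\\
f(\alpha)&=\frac{1+\alpha}{2}-\frac{\Phi_0(1-\alpha)}{g}-\Phi_1(1-\alpha)+O(g),\label{falpha}
\end{align}
at fixed $qg$ and at fixed $\alpha$ respectively. The symmetry $q\to1-q$ was not imposed, and its appearance in (\ref{main}) is a first check.

\paragraph{Relation to the ordinary series.}
The expansion (\ref{main}) starts at order $1/g$, so the coefficient of $g^j$ in $\Delta_q$ is a polynomial in $q$ of degree at most $j+1$. Equation (\ref{main}) gives its terms $q^{j+1}$ and $q^j$ for every $j$. By (\ref{weyl}) it is a polynomial in $z$ vanishing at $z=0$. Write $\Phi_0=a^2/2+ya^4+\dots$ and $\Phi_1=\phi_2a^2+\phi_4a^4+\dots$. The maximum is at $a=qg-4y(qg)^3+\dots$, which gives
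\begin{equation}\label{series}
\begin{gathered}
\Delta_q=c_1z+c_2z^2+O(g^5),\\
c_1=\tfrac12g-\phi_2g^2+O(g^3),\qquad c_2=yg^3+(\phi_4-8y\phi_2)g^4 .
\end{gathered}
\end{equation}
The next terms of $c_1$ are found in Section \ref{complete}.

\section{Critical power-law banded random matrix ensemble}

The PLBRM entries are independent Gaussian variables whose variance decays as $b^2/(x-y)^2$. The corresponding $\sigma$-model \cite{MFDQS} has, in our normalization, $w_{xy}\simeq1/\pi^2(x-y)^2$.

In the variable $s$ the weight is $1/[4\pi^2\sinh^2(\sigma/2)]$ for points on the same side of the origin, and $1/[4\pi^2\cosh^2(\sigma/2)]$ for points on opposite sides. Thus $J=2\cosh\sigma/(\pi^2\sinh^2\sigma)$. Integrating (\ref{Phi0}) by parts gives
\begin{equation}\label{Phi0P}
\Phi_0(a)=\frac{m}{\pi},\qquad m\equiv a\tan\frac{\pi a}{2}.
\end{equation}
The branches of $E$ for even and odd functions of $x$ are
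\[
\pi E_+=k\tanh\frac{\pi k}{2},\qquad \pi E_-=k\coth\frac{\pi k}{2},
\]
and ${\rm Sp}=\sum_\pm\int dk/2\pi$. We omit the common factor $1/\pi$ from the symbols. Using
\[
\pi\re E_\pm(k+ia)=\frac{k\sinh\pi k\mp a\sin\pi a}{\cosh\pi k\pm\cos\pi a},
\]
one finds that (\ref{symbols}) factorizes:
\[
\lambda_0^\pm=\frac{\cosh\pi k\mp1}{\cosh\pi k\pm\cos\pi a}\,\lambda_1^\mp,\qquad
\lambda_{1/2}^\pm=\frac{\sinh\pi k}{\cosh\pi k\pm\cos(\pi a/2)}\Big(k+\frac m2\coth\pi k\Big).
\]
The trigonometric prefactors are integrated with
\[
\int_{-\infty}^\infty\frac{dk}{2\pi}\log\Big(1+\frac{\sin^2\pi a}{\sinh^2\pi k}\Big)=|a|-a^2,\qquad|a|<1,
\]
which follows by differentiation in $a$. In the last factor of $\lambda^\pm_{1/2}$ we substitute $k\to k/2$. This doubles the cutoff common to the three terms of (\ref{Phi1}) and leaves a finite remainder $-\beta(m/\pi)\log2$. The result is
\begin{equation}\label{Phi1P}
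\begin{gathered}
\Phi_1(a)=\frac\gamma4a^2+\beta\,\Psi(a),\\
\Psi(a)=\frac{|a|}{2}-\frac{m\log2}{\pi}+\int_0^\infty\frac{dk}{2\pi}\log\frac{k+m\tanh(\pi k/2)}{k+m\coth(\pi k/2)} .
\end{gathered}
\end{equation}

Equations (\ref{falpha}), (\ref{Phi0P}) and (\ref{Phi1P}) give the spectrum on $0<\alpha<2$, and $1/g=\pi\beta b$ yields (\ref{headline}). The source $qg=\Phi_0'(a)$ diverges as $a\to1$, so $\alpha=0$ is not reached at any finite $q$. In place of a termination near $q=\pi\beta b$ there is a smooth crossover to
\begin{equation}
f(\alpha)\simeq-\frac{2\beta b}{\pi\alpha}\quad(\alpha\ll1),\qquad
d_q\simeq\sqrt{\frac{8\beta b}{\pi q}}\quad(q\gg b).
\end{equation}
The same powers of $\alpha$ and $q$ occur in the opposite limit $b\ll1$ \cite{ME00}. Since $\Phi_1\simeq-\beta\Phi_0\log2$ as $a\to1$, the one-loop term remains of relative order $g$ up to the ends of the interval.

To expand $\Psi$ at small $a$, extend the integral to the whole real axis and move the contour to ${\rm Im}\,k=\frac12$. The argument of the logarithm is $k^2/(k^2+a^2)$ times a function without zeros or poles in the strip. This factor contributes $-|a|/2$ on the real axis and zero on the new contour, so the shift absorbs the term $|a|/2$. We can then expand in $m$ and sum the residues at $k=i,2i,\dots$:
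\[
\Psi=-\frac{m\log2}{\pi}-\frac{m}{2\pi}\int\frac{dk}{k\sinh\pi k}+\frac{m^2}{2\pi}\int\frac{\cosh\pi k\;dk}{k^2\sinh^2\pi k}+O(m^3).
\]
The two integrals are $-2\log2$ and $-3\zeta(3)/\pi$. Hence $\Psi=-\frac38\zeta(3)a^4+O(a^6)$, and
\begin{equation}\label{constP}
y=\frac{\pi^2}{24},\qquad\phi_2=\frac\gamma4,\qquad\phi_4=-\frac38\beta\zeta(3).
\end{equation}
The value of $\phi_2$ reproduces (\ref{old}) with $\varkappa=1$. The value $y=0.4112\ldots$ is about one quoted error above the estimate (\ref{numerical}). Higher orders follow in the same way; for example, the $z^3$ term at five loops is $7\pi^4g^5z^3/720$.

\section{Critical ultrametric model on a binary tree}

Let $j$ be the hierarchical distance between two sites, so that the smallest block containing both has $2^j$ sites. At large distances the $\sigma$-model of \cite{ROF} has $w_{xy}=\frac{2}{3\log2}\,4^{-j}$. A Haar function supported on $2^i$ sites is an eigenvector of $U$ with eigenvalue $2^{-i}/\log2$, which confirms the normalization.

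The $2^{j-1}$ sites at distance $j$ from the origin form a shell, with $s=j\log2$. The total weight between shells $j$ and $j+i$ is $2^{-i}/(6\log2)$. Summing the geometric series (\ref{Phi0}) gives
\begin{equation}\label{Phi0U}
\Phi_0(a)=\frac{v}{\log^22},\qquad v=\frac{c-1}{5-4c},\qquad c=\cosh\theta,\qquad\theta=a\log2 .
\end{equation}
This again has poles at $a=\pm1$. There are two kinds of fluctuations.

The first kind is constant on shells. With $k\in(-\pi,\pi)$ conjugate to $j$ and $\rho(k)=5-4\cos k$, we have $E=(1-\cos k)/\rho(k)$ up to a common factor. In the same normalization, (\ref{symbols}) becomes
\begin{gather*}
\lambda_0=\frac{4(1-\cos k)(x_1-\cos k)}{(5-4c)\,|\rho(k+i\theta)|^2},\qquad
\lambda_1=\frac{c-\cos k}{(5-4c)\,\rho(k)},\\
\lambda_{1/2}=\frac{4(3-2c)(\cosh\frac\theta2-\cos k)(x_2-\cos k)}{(5-4c)\,|\rho(k+i\theta/2)|^2},
\end{gather*}
where
\[
x_1=c^2+\tfrac54c-1,\qquad x_2=\frac{13-8c}{12-8c}\cosh\frac\theta2 .
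\]
The average over $k$ of $\log[2(x-\cos k)]$ is $\arccosh x$. That of $\log|\rho(k+i\theta)|$ is independent of $\theta$ for $|a|<1$. The averages of $\log(\lambda_\eta/E)$ for $\eta=0,\frac12,1$ are therefore $-\log(5-4c)$ plus, respectively,
\[
\arccosh x_1-\log2,\qquad \tfrac12|\theta|+\log(3-2c)+\arccosh x_2-\log2,\qquad|\theta| .
\]

The second kind consists of Haar functions inside a shell. They feel only the diagonal shift, which is $2^{2-j}v/\log2$ for $\eta=0,1$. Shell $j$ contains $2^r$ such functions with $E=2^{r+1-j}/\log2$, for $r=0,1,\dots$ Their contribution per shell telescopes:
\[
\frac\beta2\sum_{r\ge0}2^r\big[\log(1+2^{1-r}v)-2\log(1+2^{-r}v)\big]=\frac\beta2\Big[\log\frac{3-2c}{5-4c}-2v\Big].
\]

When the two kinds are added in (\ref{Phi1}), the terms $|a|$ and $\log(5-4c)$ cancel. The answer is elementary:
\begin{equation}\label{Phi1U}
\Phi_1(a)\log2=\tfrac12(\arccosh x_1-\log2)-\beta\big[\arccosh x_2-\log2+\tfrac12\log(3-2c)+v\big].
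\end{equation}
With $\delta=c-1$, the right-hand side is $\frac{13}{12}\gamma\delta-\big(\frac{773}{108}+\frac{1499}{432}\beta\big)\delta^2+O(\delta^3)$. Consequently
\begin{equation}\label{constU}
y=\frac{25}{24}\log^22,\qquad\phi_2=\frac{13}{24}\gamma\log2,\qquad\phi_4=-\frac{2936+1577\beta}{1728}\log^32 .
\end{equation}
The value of $\phi_2$ reproduces $\varkappa=\frac{13}{6}\log2$ in (\ref{old}). The value $y=0.5005\ldots$ is $1.8$ quoted errors above the estimate (\ref{numerical}).

\section{Complete three- and four-loop corrections}\label{complete}

Only $c_1$ is missing in (\ref{series}), and it can be obtained from vacuum diagrams. Take an infinite lattice with small uniform $h$. The density of states is not critical, so the infrared length is $\sim1/h$ and $\langle u\rangle\simeq-c_1\log(1/h)$.

In the basis where $\Lambda$ is diagonal, write
\[
M=\begin{pmatrix}C&B\\B^\dagger&\tilde C\end{pmatrix},\qquad C=\sqrt{1+Y},\quad Y=BB^\dagger,\qquad\tilde C=\sqrt{1+\tilde Y},\quad\tilde Y=B^\dagger B .
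\]
Rotational invariance gives $\langle e^u\rangle=\langle\tr C\rangle/n$. Equation (\ref{weyl}) at $q=1$ gives $\langle e^u\rangle=1-\beta n\langle u\rangle+O(n^2)$. Let the logarithm of the partition function per site be $\beta n^2F+O(n^3)$. Since $D(M,1)=\tr C-n$, we obtain
\begin{equation}\label{ward}
\langle u\rangle=g\,\partial_hF .
\end{equation}
We therefore need the coefficient of $h\log(1/h)$ in $F$.

\paragraph{The vacuum diagrams.}
With $K=U+h$ and $G=K^{-1}$, the action is
\[
S=\frac{1}{2g}\sum_{x,y}K_{xy}\tr\big[B_xB_y^\dagger-\tfrac12(C_x-1)(C_y-1)-\tfrac12(\tilde C_x-1)(\tilde C_y-1)\big].
\]
Comparing polar coordinates shows that the invariant measure is $dB\prod_{i,j}(C_i+C_j)^{-\beta/2}\prod_iC_i^{\beta/2-1}$, where $C_i$ are the eigenvalues of $C$. Dropping terms with an explicit factor $n$, the vertices needed in the exponent are
\begin{multline*}
\sum_{x,y}K_{xy}\Big[\frac{\tr(Y_xY_y+\tilde Y_x\tilde Y_y)}{16g}-\frac{\tr(Y_xY_y^2+\tilde Y_x\tilde Y_y^2)}{32g}\Big]\\
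+\sum_x\Big[-\frac\gamma4\tr Y_x+\frac\gamma8\tr Y_x^2+\frac{\beta}{32}(\tr Y_x)^2\Big].
\end{multline*}
Only pairings with two index loops contribute to $F$. Apart from the factor $\beta n^2$, such a pairing has weight $1$, $\gamma$, $\gamma^2$ or $2\beta-\gamma^2$ when it forms a sphere, a projective plane, a Klein bottle or a torus. For $\beta=1,2$ these are the usual ribbon-graph rules. For $\beta=4$ they follow from the real--quaternion duality \cite{MW,BP}.

Momentum integrals are normalized by $\int1=1$. Put
\[
G_0=G_{xx},\qquad\Theta=\sum_yK_{xy}G_{xy}^2,\qquad\Sigma_{xy}=K_{xy}G_{xy}-\delta_{xy}.
\]
For four momenta with zero sum let $K_i=K(p_i)$, $K_{ij}=K(p_i+p_j)$ and $[\,\cdot\,]_4=\int(\,\cdot\,)/K_1K_2K_3K_4$. The two-loop term of $F$ is $g\gamma(\Theta-2G_0)/8$. In units of $g^2/32$ there are four three-loop terms.
\begin{enumerate}
\item The quartic part of the measure gives $(2\beta+4\gamma^2)G_0^2$.
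\item The sextic vertex has one torus and three Klein-bottle pairings, and gives $-4(\beta+\gamma^2)G_0\Theta$.
\item A self-contraction of the quartic vertex and the quadratic part of the measure combine into $\frac\gamma4\sum\Sigma_{xy}\tr B_xB_y^\dagger$. Two such insertions give $2\gamma^2\int(\Sigma G)^2$.
\item The quartic vertex has the coefficient $K_{12}+K_{23}$. Two of them can be joined by four lines in twelve ways with two index loops. The second vertex then becomes $K_{12}+K_{23}$ (torus), $K_{13}+K_{23}$ or $K_{12}+K_{13}$ (Klein bottle), four times each. This gives $\beta[K_{12}^2]_4+(\beta+\gamma^2)[K_{12}K_{23}]_4$.
\end{enumerate}
Define $\nu(p)=\Sigma G-G_0$ and $\mu(p)=K\,(G*G)-2G_0$, where $*$ is convolution in momentum. We have
\[
\int\mu=\int\nu=\Theta-2G_0,\quad[K_{12}^2]_4=\int(\mu+2G_0)^2,\quad[K_{12}K_i]_4=G_0\Theta,\quad[K_1K_2]_4=G_0^2 .
\]
These identities bring the sum to the form
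\begin{gather}
F=-\frac12\int\log K+\frac{g\gamma}{8}\int\nu+\frac{g^2}{32}\big[(\beta+\gamma^2)\mathcal A+\gamma^2\mathcal C\big]+O(g^3),\label{F}\\
\mathcal A=\tfrac12\big[(K_{12}+K_{23}-K_1-K_3)(K_{12}+K_{23}-K_2-K_4)\big]_4,\qquad
\mathcal C=\int(2\nu^2-\mu^2).\nonumber
\end{gather}

For $\beta=2$ the term $O(g^3)$ vanishes. Indeed, all surfaces are then orientable and have even Euler characteristic, and the logarithm of the measure is purely double-trace. The expansion is thus invariant under $(g,n)\to(-g,-n)$. So $F$ is even in $g$, and $c_1$ is odd.

\paragraph{Power-law model.}
Rescale the momenta to $(-1,1)$ with measure $dp/2$, so that $K\simeq\omega\equiv|p|+h$. Lattice-scale momenta do not produce $h\log h$. In $\mu$, $\nu$ and $\mathcal A$, a single soft propagator $G(p')$ is multiplied by a factor that is $O(p'^2)$ after symmetrization, and this yields only $h^2\log h$. We may therefore use the small-momentum form of $K$.

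Write $G_0=\ell_h$, where $\ell_\omega=\log(\omega_0/\omega)$ with a constant $\omega_0$. Direct integration gives
\[
\nu=-\ell_\omega-1+\frac h\omega,\qquad\mu=-2\ell_\omega+\frac{2h^2}{\omega^2-h^2}\log\frac\omega h .
\]
The remaining integral is over $\omega>h$. Keeping only the terms with $h$ times logarithms, we find $\int\nu\to2h\ell_h$. In $\mathcal C$ there are three contributions:
\begin{itemize}
\item the part $2(\ell_\omega+1)^2-4\ell_\omega^2$ gives $2h\ell_h^2$ from the lower limit;
\item the part $-4h(\ell_\omega+1)/\omega$ gives $-2h\ell_h^2-4h\ell_h$;
\item the cross term of $-\mu^2$ gives $8h\ell_h\int_1^\infty\frac{\log x}{x^2-1}dx=\pi^2h\ell_h$.
\end{itemize}
The squared logarithms cancel, as scaling requires, and $\mathcal C\to(\pi^2-4)h\ell_h$.

In $\mathcal A$ one of the two brackets vanishes unless the signs of $p_1,\dots,p_4$ alternate. In that case both equal $-2\min|p_i|$. Put $(|p_1|,|p_2|,|p_3|,|p_4|)=p\,(x,x',1-x,1-x')$ and expand the propagators to first order in $h$. The integral over $p$ is logarithmic, and $\mathcal A\to-\frac12\mathcal I\,h\ell_h$ with
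\[
\mathcal I=\int_0^1\!\!\int_0^1\frac{\min(x,1-x,x',1-x')^2}{x(1-x)\,x'(1-x')}\Big[\frac1{x(1-x)}+\frac1{x'(1-x')}\Big]dx\,dx' .
\]
Restrict to $x<x'<\frac12$ by symmetry, and substitute $r=x/(1-x)$ and $r'=x'/(1-x')$. Integration over $r'$ leaves
\[
\mathcal I=8\int_0^1dr\Big[-\log r+\frac{1-r}{1+r}-\frac{2r\log r}{(1+r)^2}\Big]=\frac{4\pi^2}{3}.
\]
Equations (\ref{series}), (\ref{constP}), (\ref{ward}) and (\ref{F}) now give
\begin{equation}\label{finalP}
\begin{aligned}
c_1&=\frac g2-\frac\gamma4g^2+\Big[\frac{\gamma^2}{8}+\frac{\pi^2}{96}(2\beta-\gamma^2)\Big]g^3+O(g^4),\\
c_2&=\frac{\pi^2}{24}g^3-\Big[\frac38\beta\zeta(3)+\frac{\pi^2}{12}\gamma\Big]g^4 .
\end{aligned}
\end{equation}

\paragraph{Ultrametric model.}
Use the Walsh transform and replace $g$ by $g\log2$. Then $K=r+h$, where the norm $|p|=r\in\{\frac12,\frac14,\dots\}$ is taken on a set of measure $r$. The sum of two momenta of different norms has the larger norm. The sum of two momenta of equal norm $r$ is uniform in the ball $|p|<r$, where $|p|$ has mean $r/3$ and mean square $r^2/7$.

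Two configurations contribute to $\mathcal A$. If all four norms equal $R$, the product of the brackets has mean $\frac{116}{63}R^2$. If two cyclically adjacent norms equal $R$ and the other two equal $r<R$, which can happen in four ways, the mean is $\frac{10}{21}r^2$. In all other cases a bracket vanishes. Thus
\[
\mathcal A=\frac{58}{63}\sum_R\frac{R^5}{(R+h)^4}+\frac{20}{21}\sum_R\frac{R}{(R+h)^2}\sum_{r<R}\frac{r^4}{(r+h)^2}.
\]
Each level with $h\ll R\ll1$ contributes $-\big(\frac{232}{63}+\frac{160}{63}\big)h=-\frac{56}{9}h$ at first order in $h$.

Next put $\xi_r=r/(r+h)$, $T_R=\sum_{r>R}\xi_r$ and $m_R=(R+h)\sum_{r>R}r/(r+h)^2$. The same rules give
\[
\nu=-T_R-2\xi_R-\tfrac23\xi_R^2,\qquad\mu=-2T_R-2\xi_R+m_R .
\]
Exchange the order of summation, using $\sum_{R<r}R=r$ and $\sum_{R<r}R^2=r^2/3$. This gives $\int\nu=-\sum_RR(3\xi_R+\frac23\xi_R^2)$, or $\frac{13}{3}h$ per level. In $\mathcal C$ all terms containing $T_R$ cancel, leaving
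\[
\mathcal C=\sum_RR\Big[2\big(2\xi_R+\tfrac23\xi_R^2\big)^2-2\xi_R^2-(2\xi_R-m_R)^2\Big]
+4\sum_R\frac{R}{(R+h)^2}\sum_{r\le R}\xi_r\Big(\frac{r^2}{3}+hr\Big).
\]
With $\xi_R\simeq1-h/R$ and $m_R\simeq1+h/3R$, this is $\big(-\frac{242}{9}+\frac{16}{9}\big)h=-\frac{226}{9}h$ per level. There are $\log_2(1/h)$ levels, so with (\ref{constU}) we obtain
\begin{equation}\label{finalU}
\begin{aligned}
c_1&=\frac g2-\frac{13}{24}\gamma\,g^2\log2+\Big[\frac{7}{36}\beta+\frac{47}{48}\gamma^2\Big]g^3\log^22+O(g^4),\\
c_2&=\frac{25}{24}g^3\log^22-\Big[\frac{1015}{576}\beta+\frac{2317}{432}\gamma\Big]g^4\log^32 .
\end{aligned}
\end{equation}
In both models the $g^2$ term of $c_1$ has now been derived twice, from the determinants and from the vacuum diagrams, and the two results agree.

\paragraph{The unitary class.}
Here $g=t$ and $c_1$ has no fourth-order term. The complete four-loop exponents are
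\begin{align}
\Delta_q^{\rm plbrm}&=\frac t2z+\frac{\pi^2}{24}t^3(z+z^2)-\frac34\zeta(3)\,t^4z^2+O(t^5),\label{unitP}\\
\Delta_q^{\rm ultra}&=\frac t2z+t^3\log^22\,\Big(\frac7{18}z+\frac{25}{24}z^2\Big)-\frac{1015}{288}\,t^4z^2\log^32+O(t^5).\label{unitU}
\end{align}

The linear term of (\ref{unitP}) admits an outside check, on which nothing above depends. Bogomolny and Giraud conjectured that $1-d_1$, which is our $c_1$, equals the level compressibility $\chi$ \cite{BG11}. The Moshe--Neuberger--Shapiro ensemble is of unitary PLBRM type, and its levels are free fermions at a temperature $T$ \cite{MNS,KM97}. Its variance tail corresponds to $b^2=L^2/4\pi^2T$. The relation $1/t=2\pi^4\varrho^2b^2$ of \cite{ME00}, with $\varrho$ the density of states per site, then gives $t=T/E_F$, where $E_F=(\pi L\varrho)^2/2$. The Sommerfeld expansion of the compressibility of this gas is $\chi=t/2+\pi^2t^3/24+O(t^5)$, in agreement with (\ref{unitP}).

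\section*{Conclusion}

Equations (\ref{main}) and (\ref{falpha}) give the multifractal spectrum at weak coupling for moments of order $1/t$. The functions entering them are (\ref{Phi0P}) and (\ref{Phi1P}) for PLBRM, and (\ref{Phi0U}) and (\ref{Phi1U}) for the ultrametric model. The parabola is the small-$a$ limit of a curve that diverges at $\alpha=0$ and $\alpha=2$. Equations (\ref{finalP}) and (\ref{finalU}) extend the expansion at fixed $q$ to three loops in all Wigner--Dyson classes, and (\ref{unitP}) and (\ref{unitU}) extend it to four loops in the unitary class. For $\beta=1,4$ we have the non-parabolic four-loop term but not the parabolic one.

The inequivalence of the two models, inferred numerically in \cite{ROF} for $\beta=2$, now follows analytically for every $\beta$. The weak-coupling limit of $c_2/c_1^3$ is unchanged by any redefinition of the coupling. It equals $\pi^2/3$ for PLBRM and $\frac{25}{3}\log^22$ for the ultrametric model. The difference is already present at the saddle point, where $\Phi_0$ is a transform of the long-range kernel $J(\sigma)$. The leading exponent depends only on the second moment of this kernel, while the non-parabolic terms measure its higher moments.

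\end{document}
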